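\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\slot}{\mathsf{slot}}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\lce}{\mathsf{lce}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\myparagraph}[1]{\medskip\noindent{\bf #1.}}

\title{Order-Preserving Suffix Arrays as Fast as Ordinary Ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Order-preserving matching compares a pattern with a text using only the relative order of the characters. Its suffix array is hard to compress, because prepending a character can reverse the order of two suffixes. For a string of length $n$ over an alphabet of size $\sigma$, the fastest published $O(n\log\sigma)$-bit representation takes $O(\log^2 n/\log\sigma)$ time to access the array or its inverse. We show how, in the same space and for every alphabet, to answer inverse suffix array and longest common extension queries in \emph{constant} time, and suffix array queries in $O(\log_\sigma^\epsilon n)$ time. We also obtain the two families of space--time trade-offs known for ordinary suffix arrays. For binary strings, these are optimal once $n(\log\log n)^{1+\Omega(1)}$ bits are available. After a pattern of length $m$ has been sorted, we can count its occurrences in $O(m)$ time and report each with one suffix array query. With $O(n\log\sigma\log_\sigma^\epsilon n)$ bits, reporting all $\occ$ of them takes $O(m+\occ)$ time.
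\end{abstract}

\section{Introduction}

A suffix array takes $n\log n$ bits, while the string it indexes takes only $n\log\sigma$. For exact matching we now know well what it costs to close this gap. In $O(n\log\sigma)$ bits we can read an entry of the array in $O(\log_\sigma^\epsilon n)$ time~\cite{GV} and, by a very recent result, an entry of its inverse in constant time~\cite{KKisa}. These results rest on one property of lexicographic order: if we prepend the same character to two strings, their order does not change.

This property fails for \emph{order-preserving matching}, in which $5,9,7,7$ matches $10,40,20,20$ because corresponding pairs of characters compare in the same way. The problem arises when we look for a trend in numerical data and do not care about its scale. Suffixes can still be sorted so that the occurrences of each pattern are consecutive. In that order, however, $5,4,1$ precedes $5,2,4$, whereas $3,5,4,1$ follows $3,5,2,4$. The effect of a prepended character may show up arbitrarily far to its right.

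Gagie, Manzini and Venturini~\cite{GMV} avoided this difficulty by restricting the queries. Their $O(n\log\log n)$-bit encoding handles patterns of polylogarithmic length and returns a count and one occurrence in $O(m)$ time. They noted that compressing the unrestricted index was open. Ganguly, Patel, Shah and Thankachan~\cite{GPST} later compressed it to $O(n\log\sigma)$ bits, but with $O(\log^2 n/\log\sigma)$ access time. In this paper we show that the slowdown is unnecessary: the order-preserving suffix array and its inverse can be given the same space and access times as the best known for ordinary ones, in $O(n\log\sigma)$ bits and above.

Section~\ref{sec:previous} discusses earlier results and Section~\ref{sec:background} collects definitions and tools. In Section~\ref{sec:sa} we prove that prepending a character breaks any interval of suffixes into only $O(\sigma)$ intervals. From this we obtain $O(\log_\sigma^\epsilon n)$-time access to the suffix array in $O(n\log\sigma)$ bits, along with the other trade-offs. In Section~\ref{sec:isa} we answer inverse and longest common extension queries in constant time when $\sigma\ge\log^{1/8}n$. The idea is that a prefix of a suffix is either short or has few occurrences, and then its place in the order can be found from a key of $O(1)$ words; or it is long, and then its first characters are usually repeated later and can be dropped. Section~\ref{sec:small} extends the constant time bound to all smaller alphabets.

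In Section~\ref{sec:search} we add pattern searching and state our main result, Theorem~\ref{thm:main}. As a corollary, the encoding of~\cite{GMV} can be replaced by one of the same size that reports \emph{all} occurrences, in $O(\log^\epsilon n)$ time each. Section~\ref{sec:lower} shows that our space bound is optimal, and that one of our trade-offs is optimal for binary strings over most of its range.

\section{Previous Work}\label{sec:previous}

Order-preserving matching was introduced by Kubica et al.~\cite{Kubica} and Kim et al.~\cite{Kim}. Crochemore et al.~\cite{Crochemore} gave an $O(n\log n)$-bit suffix tree for it. Decaroli et al.~\cite{DGM} gave a compressed index that is fast in practice but lacks comparable worst-case guarantees. The closest result to ours is that of Ganguly et al.~\cite{GPST}. In $O(n\log\sigma)$ bits they access the suffix array and its inverse in $t=O(\log^2n/\log\sigma)$ time, count in $O((m\log\sigma+t)\log n)$ time, and report each occurrence in $O(t)$ time. For parameterized matching, which preserves equalities between characters but not their order, Ganguly, Shah and Thankachan gave a succinct index~\cite{pBWT} and later reached the classical suffix array trade-offs~\cite{GST}.

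For exact matching, those trade-offs are due to Grossi and Vitter~\cite{GV} and Rao~\cite{Rao}. Thankachan~\cite{Thankachan} reduced the time for inverse queries in $O(n\log\sigma)$ bits to $O(\log\log n/\log\log\sigma)$. Kempa and Kociumaka~\cite{KKisa} reduced it to $O(1)$ and gave both families of trade-offs for all alphabets. They also proved a cell-probe lower bound for suffix array access~\cite{KKlower}. Their upper bounds go through a reduction that uses the property of lexicographic order mentioned above, so they do not apply to our problem.

We borrow several ideas. The hierarchy of samples in Section~\ref{sec:sa} is that of~\cite{GV,Rao}. The parameter we call spread is a form of the path-width of a permutation~\cite{AR}, and Kozma and Opler~\cite{KO} give constant-time compact representations of pattern-avoiding permutations; we prove directly the case we need. Cutting a suffix where it becomes rare, and replacing characters by their ranks in overlapping blocks, are both from~\cite{GMV}. We also use difference covers~\cite{BK}. Section~\ref{sec:small} adapts Kempa and Kociumaka's synchronizing sets~\cite{KKsss} and their reduction of inverse queries to counting short prefixes~\cite{KKbreaking}.

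\section{Background}\label{sec:background}

We use the word RAM with $\Theta(\log n)$-bit words and assume $n$ exceeds a suitable constant. The text $S[1..n]$ is over $\{1,\dots,\sigma\}$, with $2\le\sigma\le n$, and we keep a packed copy of it. Each character of a pattern fits in a word. We write $S[i..j)$ for $S[i..j-1]$. All query times are deterministic and worst-case. Preprocessing takes expected polynomial time, and we do not optimize it.

\myparagraph{Shapes and their order}
Two strings $X,Y$ of real numbers have the same \emph{shape}, written $X\approx Y$, if they have the same length and $X[a]\le X[b]\Leftrightarrow Y[a]\le Y[b]$ for all $a,b$. We say $X$ \emph{occurs} at $i$ if $X\approx S[i..i+|X|)$.

Let $\slot(x\mid X)$ be $j$ if $x$ is the $j$th smallest distinct value in $X$. If $x$ is not in $X$, let it be $j+\frac12$, where $j$ is the number of distinct values in $X$ smaller than $x$. If $X\approx Y$, then each of $xX\approx yY$ and $Xx\approx Yy$ is equivalent to $\slot(x\mid X)=\slot(y\mid Y)$. In particular, the shape of a substring of $S$ has at most $2\sigma+1$ extensions by one character on either side.

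As in~\cite{GMV}, the \emph{rank encoding} of $X$ is given by $E(X)[k]=\slot(X[k]\mid X[1..k))$, and $X\approx Y$ exactly when $E(X)=E(Y)$. We write $X\prec Y$ if $E(X)$ is lexicographically smaller than $E(Y)$, a proper prefix being smaller. We write $X\preceq Y$ if $X\prec Y$ or $X\approx Y$. Let $\lcp(X,Y)$ be the length of the longest common prefix of $E(X)$ and $E(Y)$. We want to support three queries:
\begin{itemize}
\item the \emph{suffix array} entry $R[r]$, the start of the $r$th smallest nonempty suffix under $\prec$;
\item its \emph{inverse} $\rho(i)$, the rank of $S[i..n]$, so that $R[\rho(i)]=i$;
\item the \emph{longest common extension} $\lce(i,j)=\lcp(S[i..n],S[j..n])$.
\end{itemize}
The ranks of the occurrences of a string $X$ form an interval, whose left end we call $\first(X)$.

\myparagraph{Bit vectors and monotone sequences}
We represent sets of positions and of ranks with the following.

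\begin{theorem}[\cite{Jacobson,Clark,RRR}]\label{thm:bits}
A bit vector of length $N$ can be stored in $O(N)$ bits with constant-time rank and select. A bit vector of length $n$ with $t$ ones can be stored in $\log\binom nt+O(n\log\log n/\log n)$ bits with the same operations.
\end{theorem}

\begin{theorem}[\cite{Elias,Fano}]\label{thm:ef}
A nondecreasing sequence of $t$ integers in $[0..u]$ can be stored in $O(t\log(2+u/t))$ bits with constant-time access.
\end{theorem}

\myparagraph{Hashing}
We need both a dictionary and a monotone minimal perfect hash function.

\begin{theorem}[\cite{FKS,BBPV}]\label{thm:hash}
Consider a set of $t\le n$ keys of $O(\log n)$ bits each. With $O(t\log n)$ bits we can retrieve in constant time an $O(\log n)$-bit value attached to a given key of the set. With $O(t\log\log n+\log n)$ bits we can return in constant time the rank of a given key of the set.
\end{theorem}

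\myparagraph{Range minima}
If a set of positions is listed by increasing $\rho$, the $\lce$ of two of them is the minimum of the $\lce$ values of the consecutive pairs between them.

\begin{theorem}[\cite{FH}]\label{thm:rmq}
For an array of length $t$, with $O(t)$ bits we can find the position of a minimum in any range in constant time.
\end{theorem}

\myparagraph{Small sets}
As observed in~\cite{GMV}, the next result lets us sort $P$ and compute $E(P)$ in $O(m)$ time when $m=\log^{O(1)}n$.

\begin{theorem}[\cite{PT}]\label{thm:fusion}
A set of $\log^{O(1)}n$ words can be maintained under insertions and rank queries in constant time per operation.
\end{theorem}

\section{An Encoding for Suffix Array Access}\label{sec:sa}

We start by limiting how much a prepended character can disturb the order.

\begin{lemma}\label{lem:refine}
If $X\prec Y$, $k=\lcp(X,Y)$ and $xX[1..k]\approx yY[1..k]$, then $xX\prec yY$.
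\end{lemma}

\begin{proof}
If $k=|X|$, then $E(xX)$ is a proper prefix of $E(yY)$. Otherwise $X[k+1]$ has a lower slot than $Y[k+1]$. This means that for some $a\le k$ we have $X[k+1]\le X[a]$ and $Y[k+1]\ge Y[a]$, with at least one inequality strict. The same $a$ shows that $X[k+1]$ has a lower slot in $xX[1..k]$ than $Y[k+1]$ has in $yY[1..k]$.
\end{proof}

\begin{lemma}\label{lem:between}
If $X\preceq Y\prec X'$ and $xX\prec x'X'$, there is a real $y$ with $xX\preceq yY\preceq x'X'$.
\end{lemma}

\begin{proof}
Let $k=\lcp(X,Y)$ and $k'=\lcp(Y,X')$. Suppose $k\ge k'$, and choose $y$ with $yY[1..k]\approx xX[1..k]$. Then $xX\preceq yY$, by Lemma~\ref{lem:refine} or because $X\approx Y$. If $yY[1..k']\approx x'X'[1..k']$, Lemma~\ref{lem:refine} also gives $yY\prec x'X'$. If not, $E(yY)$ and $E(x'X')$ differ within their first $k'+1$ entries. On those entries $E(yY)$ agrees with $E(xX)$, so $yY\prec x'X'$ follows from $xX\prec x'X'$.

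If $k<k'$, choose $y$ with $yY[1..k']\approx x'X'[1..k']$, so that $yY\prec x'X'$. Either $xX[1..k]\approx yY[1..k]$, and $xX\preceq yY$ as before; or $E(xX)$ and $E(yY)$ differ within their first $k+1$ entries, where $E(yY)$ agrees with $E(x'X')$, and so $xX\prec yY$.
\end{proof}

\begin{lemma}\label{lem:intervals}
For every interval $I$ of ranks and every $d\ge1$, the set $\{\rho(i): i+d\le n,\ \rho(i+d)\in I\}$ is a union of at most $(4\sigma+4)^d$ intervals.
\end{lemma}

\begin{proof}
Let $Y_t$ be the suffix of rank $t$, with $Y_0$ empty, and let $A_t=\{\rho(i):S[i+1..n]\preceq Y_t\}$. Suppose $r<n$ is in $A_t$ and $r+1$ is not. By Lemma~\ref{lem:between} there is a $y$ with $Y_r\preceq yY_t\preceq Y_{r+1}$. Two such ranks $r<r'$ satisfy $r+1<r'$, so they give different shapes $yY_t$. There are at most $2\sigma+1$ such shapes, so $A_t$ is a union of at most $2\sigma+2$ intervals.

For $d=1$ and $I=[s+1..t]$, the set in the statement is $A_t\setminus A_s$, a union of at most $4\sigma+4$ intervals. Applying this $d$ times gives the general case.
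\end{proof}

Say a permutation $\pi$ has \emph{spread} at most $D$ if $\pi^{-1}(J)$ is a union of at most $D$ intervals for every interval $J$. For a set $A$ of positions, the \emph{index} of $i\in A$ is its place when $A$ is sorted by $\rho$. For $A\subseteq[1..n-d]$, let $\pi_{A,d}$ map the index of $i$ in $A$ to the index of $i+d$ in $A+d$. Restricting to a subset does not split intervals, so Lemma~\ref{lem:intervals} shows that $\pi_{A,d}$ has spread at most $(4\sigma+4)^d$.

\begin{lemma}\label{lem:store}
A permutation $\pi$ of $N\le n$ elements with spread at most $D$, where $D\ge2$, can be stored in $O(N\log D+\log n)$ bits so that $\pi$ and $\pi^{-1}$ can be evaluated in constant time. This uses $o(n)$ bits of tables that do not depend on $\pi$.
\end{lemma}

\begin{proof}
We first use $O(N)$ bits to reduce the problem to permutations of size at most $M=D\lceil\log N\rceil$. If $N\le M$ there is nothing to do. Otherwise cut the range into blocks of $M$ consecutive values, the last possibly shorter. The preimage of each block consists of at most $D$ intervals, which we call pieces. There are $O(N/\log N)$ pieces in all.

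Let $\theta$ be the permutation that maps the preimage of each block onto that block in increasing order. It is a translation on each piece. We mark the starts of the pieces in one bit vector and the starts of their images in another, and store the translations in both orders. This takes $O(N)$ bits and evaluates $\theta$ and $\theta^{-1}$ in constant time. The permutation $\pi\circ\theta^{-1}$ maps each block to itself, with spread at most $D$.

We apply the same reduction once more inside each block. The blocks have equal sizes except for the last, so their representations can be addressed by arithmetic. We are left with permutations of size $M'=O(D(\log D+\log\log n))$. If $D\ge\log\log n$ then $M'=O(D^2)$, and we store them and their inverses explicitly with $O(\log D)$ bits per element.

If $D<\log\log n$ then $M'=O((\log\log n)^2)$. We describe each small permutation by revealing the preimages of $1,2,3,\dots$ in turn. At any time the revealed elements form at most $D$ maximal intervals. For the next element we give which of the at most $D+1$ gaps contains it, and two bits saying whether it touches the intervals to its left and right. This determines the left-to-right order of all the elements, and hence the permutation. The description takes $O(\log D)$ bits per element and $o(\log n)$ bits in total, so a table can evaluate it in either direction.
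\end{proof}

Thus $\pi_{A,d}$ takes $O(|A|\,d\log\sigma+\log n)$ bits. This is what skipping $d$ characters costs in an ordinary compressed suffix array, and it is all that the sampling hierarchy needs.

\begin{theorem}\label{thm:sa}
Let $B\ge2$ be an integer and $\kappa=\max(1,\lceil\log_B\log_\sigma n\rceil)$. We can return any entry of $R$
\begin{enumerate}
\item[(a)] in $O(\kappa B)$ time using $O(\kappa\, n\log\sigma)$ bits, or
\item[(b)] in $O(\kappa)$ time using $O(\kappa B\, n\log\sigma)$ bits.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $B\le\max(2,\lceil\log_\sigma n\rceil)$, since $\kappa=1$ from there on. Hence $B^\kappa=O(\log^2n)$. Let $Q_j=\{i\in[1..n]: B^j\text{ divides }n-i\}$. We store the positions of $Q_\kappa$ in order of index, in $O(n\log\sigma)$ bits.

For each $j<\kappa$ we support the following step: given the index of an unknown $i\in Q_j$, find the $c\in[0..B)$ with $i+cB^j\in Q_{j+1}$, and the index of $i+cB^j$ in $Q_{j+1}$. To compute $R[r]$ we start with index $r$ in $Q_0$, take $\kappa$ steps, read the stored position, and subtract the distance travelled.

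For (a), we store a bit vector marking $Q_{j+1}$ among the indices of $Q_j$, and $\pi_{A,d}$ for $A=Q_j\setminus\{n\}$ and $d=B^j$. This takes $O(n\log\sigma)$ bits. Each of $A$ and $A+d$ is $Q_j$ less one element, whose index we record, so indices convert in constant time. We apply $\pi_{A,d}$ fewer than $B$ times until we reach a marked index, and finish with a rank query.

For (b), let $Q_{j,c}$ be the elements of $Q_j$ with a given $c$. Consider listing $Q_j$ by $c$ and then by $\rho$. The map from places in this list to indices in $Q_j$ has spread at most $B$. We store it by Lemma~\ref{lem:store}, along with a bit vector marking where each $Q_{j,c}$ starts in the list. This gives us $c$ and the index of $i$ in $Q_{j,c}$ in constant time. For each $c\ge1$ we also store $\pi_{A,d}$ for $A=Q_{j,c}$ and $d=cB^j$. Here $A+d$ is $Q_{j+1}$, possibly less its leftmost position. Since $|A|=O(n/B^{j+1})$ and $d<B^{j+1}$, each of these permutations takes $O(n\log\sigma)$ bits. So a step takes constant time and its structures take $O(Bn\log\sigma)$ bits.
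\end{proof}

For constant $\epsilon>0$ and $B=\max(2,\lceil\log_\sigma^\epsilon n\rceil)$, part (a) gives $O(\log_\sigma^\epsilon n)$ time in $O(n\log\sigma)$ bits. Part (b) gives constant time in $O(n\log\sigma\log_\sigma^\epsilon n)$ bits.

\section{Adding the Inverse to the Encoding}\label{sec:isa}

If $\sigma>n^{1/20}$, we can afford to store $\rho$ and the $\lce$ values of consecutive suffixes explicitly, and Theorem~\ref{thm:rmq} does the rest. We therefore assume $\sigma\le n^{1/20}$ and set
\[
L=\lceil\log n\rceil,\qquad H=\sigma L+2L^2,\qquad K=(2\sigma+1)HL^3 .
\]
Then $K\le n$, and $\log H$ and $\log K$ are $O(\log(\sigma L))$.

\myparagraph{Dropping repeated characters}
For an integer $g\ge1$, call a position $x$ \emph{$g$-isolated} if the value $S[x]$ does not appear in the next $\sigma g$ positions, or in as many as remain. Two $g$-isolated positions with the same value are more than $\sigma g$ apart, so there are at most $n/g+\sigma$ such positions.

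\begin{lemma}\label{lem:drop}
Suppose $S[i..i+z)\approx S[j..j+z)$ with $z\ge d+\sigma g$, and none of $i,\dots,i+d-1$ is $g$-isolated. Then every value in $S[i..i+d)$ appears in $S[i+d..i+d+\sigma g)$. Moreover, $\lce(i,j)=d+\lce(i+d,j+d)$, and $\rho(i)<\rho(j)$ if and only if $\rho(i+d)<\rho(j+d)$.
\end{lemma}

\begin{proof}
For the first claim, take the last appearance of the value in $S[i..i+d)$. It is not isolated, so the value appears again within $\sigma g$ positions, necessarily at or after $i+d$.

For $k\ge z$, the strings $S[i..i+k)$ and $S[i+d..i+k)$ therefore contain the same set of values. Slots depend only on this set. So $E(S[i..n])$ without its first $z$ entries equals $E(S[i+d..n])$ without its first $z-d$ entries. The same holds for $j$, because the first claim depends only on the shape of $S[i..i+z)$. The removed entries are the same for $i$ and $j$, and the same for $i+d$ and $j+d$, so the other claims follow.
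\end{proof}

Let $C_g$ consist of the $g$-isolated positions and the positions $x$ with $x\bmod g=0$ or $x\bmod g^2<g$. It contains $n$ and has size $O(n/g+\sigma+g)$.

\begin{lemma}\label{lem:hop}
With $O(n)$ bits, given $i,j$ with $\lce(i,j)\ge\sigma g+2g^2$, we can find in constant time a $d$ such that $i+d,j+d\in C_g$ and $\lce(i,j)=d+\lce(i+d,j+d)$.
\end{lemma}

\begin{proof}
Let $d_0=(-i)\bmod g^2$ and $d_1=d_0+((-j-d_0)\bmod g)$. Then $d_1<2g^2$ and $i+d_1,j+d_1\in C_g$. Let $d$ be the smaller of $d_1$ and the distance from $i$ to the first $g$-isolated position at or after $i$, which we find with a bit vector. If $i+d$ is $g$-isolated then so is $j+d$, because $d+\sigma g<\lce(i,j)$. In either case Lemma~\ref{lem:drop} applies.
\end{proof}

\myparagraph{Recognizing windows}
Call a shape \emph{frequent} if it has at least $K$ occurrences; the empty shape is frequent. Let $e(i)$ be the smallest $e>i$ such that $S[i..e)$ is not frequent, or $e=i+H$, or $e=n+1$. The \emph{window} of $i$ is $W_i=S[i..e(i))$. We need two facts about windows.

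First, $e(i)$ is nondecreasing. Indeed, if $e(i+1)<e(i)\le\min(i+H,n+1)$, then $S[i+1..e(i+1))$ is not frequent. Then neither is $S[i..e(i+1))$, contradicting the choice of $e(i)$.

Second, the windows have at most $(2\sigma+1)Hn/K=n/L^3$ distinct shapes. This is because each extends a frequent shape of length less than $H$ by one character, and there are at most $n/K$ frequent shapes of each length.

A window may be much too long to read in constant time. However, by the first fact, nearby windows usually differ only at their two ends.

\begin{lemma}\label{lem:window}
With $O(n\log\sigma)$ bits we can compute $\first(W_i)$ for any $i$ in constant time.
\end{lemma}

\begin{proof}
We store the sequence $e(i)$ in $O(n)$ bits by Theorem~\ref{thm:ef}. Let $\tau=\lfloor\log n/(8\lceil\log\sigma\rceil)\rfloor$, so $1\le\tau\le L$ and $\tau=\Theta(\log_\sigma n)$. A string of at most $2\tau$ characters takes at most $\frac14\log n$ bits. We tabulate $E$ and $\first$ for all such strings in $o(n)$ bits.

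Given $i$, let $a=\tau(\lfloor i/\tau\rfloor+1)$ and $b=\tau\lfloor e(i)/\tau\rfloor$. If $a\ge b$ then $|W_i|<2\tau$ and we use the table. Otherwise $W_i$ consists of a left margin $S[i..a)$, a \emph{core} $S[a..b)$ and a right margin $S[b..e(i))$. Each margin has one of $\tau$ possible lengths, and is at most $\tau$ long.

Both $a$ and $b$ are nondecreasing in $i$, so the integer $(a+b)/\tau=O(n/\tau)$ identifies the pair $(a,b)$. In an array indexed by this integer we store a record containing
\begin{itemize}
\item a name in $[1..n]$ for the shape of the core, equal shapes having equal names;
\item $\slot(S[x]\mid S[a..b))$ for each position $x$ of $S$ in $[a-\tau..a)$ or $[b..b+\tau)$.
\end{itemize}
A record takes $O(\log n+\tau\log\sigma)=O(\log n)$ bits, so the array takes $O(n\log\sigma)$ bits.

The \emph{key} of $i$ consists of the lengths of the two margins, the name of the core, the slots of the characters in the margins, and the rank encoding of the concatenation of the two margins. It has $O(\log n)$ bits. We assemble it in constant time from two substrings of the list of slots and one table lookup.

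The key determines the shape of $W_i$. Two characters of the core are compared by the name, a margin character and a core character by a slot, and two margin characters by the rank encoding. Conversely, the shape of $W_i$ and the lengths of the margins determine the key. So there are at most $\tau^2n/L^3\le n/L$ distinct keys, and a dictionary of $O(n)$ bits maps each to $\first(W_i)$.
\end{proof}

\myparagraph{From windows to ranks}
We state the next lemma for a subset of the positions, as this will be needed for small alphabets.

\begin{lemma}\label{lem:subset}
For any set $U$ of positions, with $O(n\log\sigma+|U|\log(\sigma L))$ bits we can compute $\rho(i)$ and $\lce(i,j)$ for $i,j\in U$ in constant time.
\end{lemma}

\begin{proof}
Data attached to the elements of a set of positions are addressed with a bit vector. We store $\rho$ explicitly on $C_L$, which has $O(n/L)$ elements.

Call $i\in U$ \emph{shallow} if $\rho(i)-\first(W_i)<K$, and \emph{deep} otherwise. We record the type of each $i\in U$. For shallow $i$ we store the difference and use Lemma~\ref{lem:window}. If $|W_i|<H$, then either $W_i$ is not frequent, or it is the whole suffix and the difference is $0$. So every deep position has $|W_i|=H$.

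For deep $i$, we store the distance $d<L$ from $i$ to the first element of $C_L$ at or after $i$. We can then compute in constant time the triple
\[
\bigl(d,\ \first(W_i),\ \rho(i+d)\bigr).
\]
Among deep positions with the same $d$, the lexicographic order of these triples is the order of $\rho(i)$. Windows of length $H$ with different shapes have disjoint intervals of ranks, ordered by $\first$. For windows with the same shape, Lemma~\ref{lem:drop} applies with $g=L$ and $z=H$.

Listing all the deep positions by their triples therefore makes the values $dn+\rho(i)$ increase. We store these values by Theorem~\ref{thm:ef}, in $O(|U|\log L+n)$ bits. We also store a monotone minimal perfect hash function on the triples, in $O(|U|\log L+L)$ bits. The hash value of $i$'s triple tells us which value to read, and that value gives $\rho(i)$.

For $\lce$, we list each of $U$ and $C_L$ by increasing $\rho$, with bit vectors converting ranks to indices. We store the $\lce$ values of consecutive elements, in full for $C_L$ and capped at $H$ for $U$, and apply Theorem~\ref{thm:rmq} to both arrays. This takes $O(n+|U|\log H)$ bits. For distinct $i,j\in U$, one range minimum gives $\min(\lce(i,j),H)$. If this is $H$, Lemma~\ref{lem:hop} with $g=L$ reduces the query to a range minimum for $C_L$.
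\end{proof}

Taking $U=[1..n]$ gives the following intermediate result.

\begin{corollary}\label{cor:large}
If $\sigma\ge\log^{1/8}n$, then with $O(n\log\sigma)$ bits we can compute $\rho(i)$ and $\lce(i,j)$ in constant time.
\end{corollary}

\section{Achieving Constant Time for Small Alphabets}\label{sec:small}

We now remove the restriction on $\sigma$.

\begin{theorem}\label{thm:isa}
For every $2\le\sigma\le n$, with $O(n\log\sigma)$ bits we can compute $\rho(i)$ and $\lce(i,j)$ in constant time.
\end{theorem}

By Corollary~\ref{cor:large} we may assume $\sigma<\log^{1/8}n$. Let
\[
q=\left\lfloor\frac{\log\log n}{4\log(\sigma+1)}\right\rfloor,\qquad h=\bigl\lfloor\sqrt{\log n}\bigr\rfloor .
\]
Then $q\ge1$, $q\log\sigma=\Theta(\log\log n)$, $(\sigma+1)^q\le\log^{1/4}n$ and $h\ge\sigma q+2q^2$. A string of $O(h)$ characters takes $o(\log n)$ bits, so we can tabulate $\first$ and $\lcp$ for such strings in $o(n)$ bits. For a set $U$ of $O(n/q)$ positions, Lemma~\ref{lem:subset} takes $O(n\log\sigma)$ bits. We will choose such a set and reduce every query to it.

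\myparagraph{Periodic positions}
Call $x\le n-h+1$ \emph{periodic} if $S[x..x+h)$ has a period at most $q$ in the ordinary sense. This depends only on the shape of $S[x..x+h)$.

If $S[x..x+h)\approx S[x+p..x+p+h)$ with $1\le p\le q$, then $x$ is periodic. To see this, take every $p$th character of $S[x..x+p+h)$, starting from any of its first $p$ positions. Each consecutive pair in this sequence compares like the next pair, so the sequence is constant or strictly monotone. It has more than $\sigma$ terms, so it is constant.

A \emph{stretch} is a maximal interval of at least $h$ positions on which $S$ has a period at most $q$. By the periodicity lemma~\cite{FW}, two stretches share fewer than $2q$ positions. By the same lemma, a stretch has the same shortest period as each of its substrings of length $h$. So there are $O(n/h)$ stretches. Each periodic position $x$ belongs to the unique stretch containing $[x..x+h)$, and consecutive periodic positions belong to the same one. In particular, the periodic positions form $O(n/h)$ intervals.

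\myparagraph{Choosing the sample}
Fix a total order on the shapes of length $h$, and let the \emph{name} of $x$ be the shape of $S[x..x+h)$. Call $j\le n-h-q+1$ a \emph{marker} if
\begin{enumerate}
\item[(i)] $j$ is $q$-isolated; or
\item[(ii)] $[j..j+q]$ contains both periodic and non-periodic positions; or
\item[(iii)] $[j..j+q]$ contains no periodic position, and its least name is that of $j$ or of $j+q$.
\end{enumerate}
Whether $j$ is a marker depends only on the shape of $S[j..j+h+q)$.

There are $O(n/q)$ markers of type (i), and $O(qn/h)=O(n/q)$ of type (ii). If $[j..j+q]$ has no periodic position, its names are distinct by the observation above. For a random order of the shapes, (iii) then holds with probability $2/(q+1)$. We fix an order giving $O(n/q)$ markers in total.

For each $i\le n-2h$, either $[i..i+q]$ contains a marker or all of $i,\dots,i+2q$ are periodic. Indeed, if $[i..i+2q]$ contains positions of both kinds, then (ii) holds for some $j\in[i..i+q]$. If it contains no periodic position, let $x$ have the least name in it. Then (iii) holds for $j=x$ if $x\le i+q$, and for $j=x-q$ otherwise.

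Let $U$ consist of the markers, $C_q$ and the last $2h$ positions. We apply Lemma~\ref{lem:subset} to $U$, and keep bit vectors indicating the markers both by position and by rank.

\myparagraph{Extension queries}
A table lookup gives $\min(\lce(i,j),h)$. If this is $h$, Lemma~\ref{lem:hop} with $g=q$ reduces the query to one on $C_q\subseteq U$.

\myparagraph{Inverse queries}
Let $i\notin U$. If $[i..i+q]$ contains a marker, let $j$ be the first one and let $h'=h+q$. Otherwise let $j$ be the first multiple of $q$ after $i$ and let $h'=h$. In both cases $j\in U$, the distance $d=j-i$ is in $[1..q]$, and $[i..j)$ contains no marker, hence no $q$-isolated position.

Let $X=S[i..j+h')$ and $Y=S[j..j+h')$. By Lemma~\ref{lem:drop}, comparing $i$ with another occurrence of $X$ gives the same result after both are moved $d$ positions to the right. Therefore
\begin{equation}\label{eq:count}
\rho(i)=\first(X)+\bigl|\{r:\ \first(Y)\le r<\rho(j),\ X\text{ occurs at }R[r]-d\}\bigr| .
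\end{equation}
We know $\first(X)$ and $\first(Y)$ from the table and $\rho(j)$ from Lemma~\ref{lem:subset}. Every rank in the range is that of an occurrence of $Y$. It remains to compute the count.

\emph{Case 1: $j$ was chosen as a marker.} Then every occurrence of $Y$ is a marker. Give each marker $j'$ a \emph{label} of $q$ symbols. Its $t$th symbol is $\slot(S[j'-t]\mid S[j'..j'+h+q))$ if $j'-t\ge1$ and this slot is an integer, and is blank otherwise. By Lemma~\ref{lem:drop}, the first $d$ symbols of $j$'s label are not blank. Each of them says which value of $Y$ a character of $X$ equals. Hence, for an occurrence $j'$ of $Y$, the string $X$ occurs at $j'-d$ exactly when the labels of $j'$ and $j$ agree on their first $d$ symbols.

We list the labels in order of $\rho$, which takes $O((n/q)\,q\log\sigma)=O(n\log\sigma)$ bits. The count in~\eqref{eq:count} is the difference of two queries of the form ``how many of the first $t$ labels have this prefix?''. There are at most $2\log^{1/4}n$ possible prefixes. For each we store its count after every $hL$ labels. After every $h$ labels we store, in $O(\log\log n)$ bits, its count since the last full counter. These counters take $o(n)$ bits. The remaining fewer than $h$ labels occupy $o(\log n)$ bits and are counted by table lookup.

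\emph{Case 2: $[i..i+q]$ contains no marker.} Then $i,\dots,j$ are periodic, so $X$ lies in a single stretch and continues the shortest period of $Y$ to the left. Every occurrence $j'$ of $Y$ is periodic, with the same shortest period. So $X$ occurs at $j'-d$ exactly when the stretch of $j'$ begins at or before $j'-d$.

For each $d\le q$, let $F_d$ be the bit vector marking the ranks of those periodic positions $j'$ whose stretch begins after $j'-d$. The count in~\eqref{eq:count} is $\rho(j)-\first(Y)$ minus the number of ones of $F_d$ in the range. Each $F_d$ has $O(qn/h)$ ones, so by Theorem~\ref{thm:bits} all of them together take
\[
O\!\left(\frac{q^2n\log h}{h}+\frac{qn\log\log n}{\log n}\right)=o(n)
\]
bits. Both cases take constant time, which proves Theorem~\ref{thm:isa}.\qed

\section{Achieving $O(m)$ Search Time}\label{sec:search}

We can now state our main result.

\begin{theorem}\label{thm:main}
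For $S[1..n]$ over an alphabet of size $2\le\sigma\le n$ and any constant $\epsilon>0$, there is an $O(n\log\sigma)$-bit data structure that returns $\rho(i)$ and $\lce(i,j)$ in $O(1)$ time and $R[r]$ in $O(\log_\sigma^\epsilon n)$ time. Given a pattern $P[1..m]$ and the sorted order of its characters, in $O(m)$ time it returns the interval of $R$ containing the occurrences of $P$, and one occurrence if there is any. It can then report each further occurrence in $O(\log_\sigma^\epsilon n)$ time. With $O(n\log\sigma\log_\sigma^\epsilon n)$ bits, the time for accessing $R$ and for reporting an occurrence becomes $O(1)$.
\end{theorem}

Sorting $P$ takes $O(m)$ time if $m=\log^{O(1)}n$, by Theorem~\ref{thm:fusion}, or if its characters are integers bounded by $m^{O(1)}$. It takes $O(m\log\log m)$ time in general~\cite{Han}. Given Theorems~\ref{thm:sa} and~\ref{thm:isa}, we need only describe the search. We may assume $\epsilon\le1/3$.

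\myparagraph{Comparing the pattern with suffixes}
For each $k$ we find the positions in $P[1..k)$ of the nearest values below and above $P[k]$, or of an equal value, as in~\cite{Kubica}. This takes $O(m)$ time: we put the sorted characters in a linked list, with ties ordered by position, and delete $P[m],P[m-1],\dots$ in turn, noting their neighbours. If $P[1..k)$ occurs at $j$, comparing $S[j+k-1]$ with the text at these offsets tells us in constant time whether its slot is lower than, equal to or higher than that of $P[k]$.

A \emph{probe} at $j$ decides whether $P$ occurs at $j$ and, if not, which of $P$ and $S[j..n]$ is smaller. Much as in~\cite{MM}, we remember the probed position $j^*$ with the longest match so far, and the length $\lambda$ of that match. If $\lce(j,j^*)<\lambda$, the suffix at $j$ compares with $P$ as it does with the suffix at $j^*$, and $\rho$ gives the answer. Otherwise we resume the comparison at character $\lambda+1$ and replace $j^*$ by $j$. Since $\lambda$ never decreases, any $t$ probes take $O(m+t)$ time in total.

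\myparagraph{Long patterns}
We store every $L^3$th entry of $R$, where $L=\lceil\log n\rceil$ as before. Binary searches with $O(\log n)$ probes place each end of the desired interval between two consecutive samples. Another $O(\log\log n)$ probes find the ends exactly, each preceded by an $O(\log^{1/3}n)$-time access to $R$. One more access gives an occurrence. The total is $O(m)$ when $m\ge L$.

\myparagraph{Shorter patterns}
For $\sqrt{\log n}\le m<L$ we replace the first binary searches by a trie. It holds the rank encodings of the sampled suffixes, cut to length $L$, and has $O(n/L^2)$ nodes. Each node stores its range of samples and an array with an entry for each of the at most $2L+1$ slots. The entry gives the child if there is one, and otherwise the number of samples that precede the missing child. The trie takes $O(n)$ bits. We compute $E(P)$ and descend in $O(m)$ time. The rest of the search takes $O(m+\log^{1/3}n\log\log n)=O(m)$ time.

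Finally, there are only $n^{o(1)}$ shapes of length less than $\sqrt{\log n}$. For each we store its interval and one occurrence, in a table indexed by rank encodings. This proves Theorem~\ref{thm:main}.\qed

\medskip
If the length of the patterns is bounded, we obtain an encoding in the sense of~\cite{GMV}.

\begin{corollary}\label{cor:encoding}
For any $2\le\ell\le n$ and constant $\epsilon>0$, we can build an encoding of $O(n\log\min(\sigma,\ell))$ bits, knowing only how characters of $S$ at distance less than $2\ell$ compare. Given a sorted pattern of length $m\le\ell$, it counts the occurrences and returns one, if any, in $O(m)$ time. It reports all $\occ$ of them in $O(m+\occ\log^\epsilon n)$ time.
\end{corollary}

\begin{proof}
Consider the blocks $S[t\ell+1..(t+2)\ell]$ for $t\ge0$, cut off at $n$. In each, replace the characters by their ranks among the distinct values of the block. Write a new largest character $\top$ after every character, and one more $\top$ at the end of the block. Let $T$ be the concatenation of the results. Define $T'$ in the same way from the second halves $S[(t+1)\ell+1..(t+2)\ell]$, padded with $\top$ to the length of $T$. Both strings have length $\Theta(n)$ and $O(\min(\sigma,\ell))$ distinct characters. We apply Theorem~\ref{thm:main} to each.

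We search for $P[1]\top P[2]\top\cdots P[m]\top$. An occurrence cannot start with $\top$, so its second character is $\top$. Then all its even characters are $\top$ and none of its odd ones is. It therefore lies within one block and corresponds to an occurrence of $P$ there; the converse is clear.

Each occurrence of $P$ in $S$ starts in the first half of exactly one block, and is contained in that block. So their number is the count in $T$ minus the count in $T'$. Each appears at most twice in $T$, and we report the copies that start in first halves.
\end{proof}

For $\ell=\log^cn$ the space is $O(n\log\log n)$ bits, which Gagie et al.~\cite{GMV} proved optimal for large alphabets, and no separate sorting cost arises.

\section{Space and Time Lower Bounds}\label{sec:lower}

The space in Theorem~\ref{thm:main} cannot be reduced by more than a constant factor. An index that decides whether patterns occur determines the shape of $S$, since we can try all patterns of length $n$. The strings that begin with a permutation of $1,\dots,\sigma$ all have different shapes, and there are $\sigma!\,\sigma^{n-\sigma}\ge\sigma^{n/2}$ of them.

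For time we use a result of Kempa and Kociumaka~\cite{KKlower}. They prove that, in the cell-probe model with $\Theta(\log n)$-bit cells, every deterministic structure of $s\ge n$ bits for the ordinary suffix arrays of binary strings of length at most $n$ has worst-case query time
\begin{equation}\label{eq:lower}
\Omega\!\left(\frac{\log\log n}{\log((s/n)\log\log n)}\right).
\end{equation}

\begin{theorem}\label{thm:lower}
The bound~\eqref{eq:lower} also holds for accessing the order-preserving suffix array of a binary string.
\end{theorem}

\begin{proof}
Given a binary string $T[1..N]$, let $S=0\,1\,T[1]\;0\,1\,T[2]\cdots0\,1\,T[N]$. A suffix starting at position $3i-2$ begins with $0\,1$. Each later entry of its rank encoding is therefore $1$ or $2$, according to whether the character is $0$ or $1$. So these suffixes are ordered by $\prec$ as the suffixes $T[i..N]$ are ordered lexicographically.

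We mark their ranks in a bit vector of length $3N$. If its $r$th one is at $r'$, then the $r$th entry of the suffix array of $T$ is $(R[r']+2)/3$. The reduction adds $O(N)$ bits and $O(1)$ probes.
\end{proof}

For $\sigma=2$ and $B\ge(\log\log n)^{\Omega(1)}$, Theorem~\ref{thm:sa}(b) uses $s=O(Bn\log\log n)$ bits, so~\eqref{eq:lower} becomes $\Omega(\log\log n/\log B)$. This matches its query time. In particular, the constant time of Theorem~\ref{thm:isa} cannot be achieved for $R$ itself in $O(n)$ bits.

\section{Conclusion}

In $O(n\log\sigma)$ bits, the order-preserving suffix array of any string supports inverse and longest common extension queries in constant time, and access in $O(\log_\sigma^\epsilon n)$ time. With more space it follows the same trade-offs as the ordinary suffix array. The exact access time in $O(n\log\sigma)$ bits remains open, but by the reduction in Theorem~\ref{thm:lower} any improvement for binary strings would also improve the ordinary case. We have not addressed the leading constant in the space bound, searching for packed patterns in $o(m)$ time, or fast construction. It would be especially interesting to know whether our structures can be built in sublinear time for small alphabets, as those of~\cite{KKisa} can.

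\end{document}
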